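# Shortcuts in Hilbert Space: The Price of Quasiconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones in the plane, and Azzam and Schul in $\mathbb R^d$, showed that a connected set lies in a quasiconvex set of comparable length. Schul left the Hilbert space case open, and Azzam and Schul conjectured that it holds. We disprove the conjecture: every infinite dimensional Banach space contains a rectifiable curve that lies in no quasiconvex set of finite length. In $\mathbb R^d$, every fixed quasiconvexity constant forces a loss of length that is exponential in $d$. In the other direction, length $(1+\varepsilon)\mathcal H^1(\Gamma)$ suffices when the quasiconvexity constant is allowed to be polynomial in $d$ and $1/\varepsilon$.

## 1. Introduction

### 1.1 Basic Notation and Definitions

**Length.** The length of a set is its Hausdorff measure $\mathcal H^1$. A *rectifiable curve* is a Lipschitz image of $[0,1]$. We write $H=\ell_2$. Balls $B(x,r)$ are closed.

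**Shortcuts.** Let $t\ge1$. A set $E$ is *$t$-quasiconvex* if any $x,y\in E$ are joined in $E$ by a path of length at most $t\operatorname{dist}(x,y)$. We say that $E$ *$t$-joins* $\Gamma$ if any $x,y\in\Gamma$ lie in a connected subset of $E$ of diameter at most $t\operatorname{dist}(x,y)$. A $t$-quasiconvex set $t$-joins each of its subsets.

**Graphs.** We write $d_G$ for the path metric of a graph $G$. The *girth* is the length of a shortest cycle.

**Constants.** The letters $c,C$ and the symbols $\lesssim$, $O(\cdot)$ refer to absolute constants. Logarithms have base 2.

### 1.2 Overview

Jones [Jo] proved his traveling salesman theorem in the plane with the help of a shortcut theorem: a connected set $\Gamma$ lies in a $C$-quasiconvex set of length at most $C\mathcal H^1(\Gamma)$. Discrete versions were given by Kenyon and Kenyon [KK] and by Das and Narasimhan [DN].

Schul [Sc] removed the dependence on dimension from the traveling salesman theorem. He pointed out in [Sc, §1.2] that the corresponding question for shortcuts was unresolved. Azzam and Schul [AS] then proved the shortcut theorem in $\mathbb R^d$, with a length bound depending on $d$. They also proved it in $H$ for Reifenberg flat sets. They conjectured that it holds with constants independent of dimension, and for all sets in $H$ [AS, Conjecture 1.2]. Dimension enters their proof at one place, where the net points in a non-flat ball are counted.

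For finite sets the problem is related to spanners. The lower bounds of [HIS, KP] for Euclidean spanners of large stretch restrict the number of edges in a path, so they do not apply here.

### 1.3 New Results

**Theorem 1.1.** *Every infinite dimensional Banach space, and in particular $H$, contains a rectifiable curve $\Gamma$ such that no set of finite length $t$-joins $\Gamma$, for any $t$. Hence $\Gamma$ lies in no quasiconvex set of finite length.*

**Theorem 1.2.** *For $t\ge1$ put $c(t)=\exp(-C\log^3(2t))$. For every $d$ there is a connected finite union of segments $\Gamma\subset\mathbb R^d$ such that every set $E$ which $t$-joins $\Gamma$ satisfies*
$$\mathcal H^1(E)\ \ge\ \frac{e^{c(t)d}}{Ct}\,\mathcal H^1(\Gamma)>0 .$$

In both theorems, the joining set may lie in any metric space that contains $\Gamma$ isometrically.

For fixed $t>1$, exponential growth is the correct order in Theorem 1.2. By [BLW], a finite subset of $\mathbb R^d$ has a $t$-spanner of length at most $C(t)^d$ times that of its minimal spanning tree. Apply this to finer and finer nets of $\Gamma$ and pass to the limit as in §3.2. This gives a set of length $\lesssim C(t)^d\mathcal H^1(\Gamma)$ that $t$-joins $\Gamma$.

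Our positive result moves all dependence on dimension into the quasiconvexity constant, where it is polynomial.

**Theorem 1.3.** *Let $\Gamma\subset\mathbb R^d$ be connected and of finite length, and let $0<\varepsilon\le1$. Then $\Gamma$ lies in a compact $T$-quasiconvex set $E\subset\mathbb R^d$ with*
$$\mathcal H^1(E)\le(1+\varepsilon)\mathcal H^1(\Gamma),\qquad T\lesssim d^{5/2}\varepsilon^{-1}\log(2d/\varepsilon).$$

In particular, the shortcut theorem holds in a Banach space exactly when the space is finite dimensional.

**Corollary 1.4.** *Let $C_d$ be the infimum of the numbers $t$ such that every rectifiable curve $\Gamma\subset\mathbb R^d$ lies in a $t$-quasiconvex set of length at most $t\mathcal H^1(\Gamma)$. Then*
$$\exp(c\sqrt{\log d})\lesssim C_d\lesssim d^{5/2}\log(2d).$$

We do not determine the order of $C_d$, or the best $c(t)$.

#### Outline

We place a graph of large degree and large girth in $H$, so that points which are close in $H$ are close in the graph. Each edge then requires its own share of length (§2.1), although a spanning tree uses few of the edges.

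Graphs of large girth that embed well were obtained from homology covers in [AGS, Os]. Those covers are too large for Theorem 1.2. In §2.2 we use a cover that records only certain moments of a path. Its analysis uses Reed–Muller testing [BKSSZ], in the spirit of the short code [BGHMRS] and of [GVZ].

The exponential bound requires a ring with many functions of small degree, which we build in §2.3 from Drinfeld modules. Related towers appear in [BBGS], and [Ma] obtains codes from higher dimensional modular varieties. The use of Frobenius to lower degrees comes from [Ra]. Theorem 1.1 and Corollary 1.4 do not depend on §2.3.

Section 3 is independent of Section 2. It combines the greedy spanner [ADDJS], a potential argument of the kind used in [BLW, LS], and the Whitney grid idea of [AS]. Subgraphs of nearly minimal weight were studied for finite graphs in [BFN].

## 2. Proof of Theorems 1.1 and 1.2

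### 2.1 From Graphs to Curves

Let $g\ge2$ be an integer. A *$(g,D)$-configuration* consists of a graph $\tilde G$ of girth at least $g$, a finite connected $D$-regular subgraph $X$, and a map $\Phi$ from the vertices of $X$ to $H$, such that:

1. $|\Phi x-\Phi y|=1$ when $xy$ is an edge of $X$;
2. $d_{\tilde G}(x,y)\le4|\Phi x-\Phi y|^2$ whenever the right side is less than $g$.

We write $|X|$ for the number of vertices.

**Proposition 2.1.** *Let $g\ge2$.*

*(a) There is a $(g,D)$-configuration with $D\ge g^2$ and $\log|X|\le\exp(C\log^2g)$.*

*(b) For every $n\ge2$ there is a $(g,D)$-configuration with $|X|\le n$ and $D\ge n^\kappa/2$, where $\kappa=\exp(-C\log^3g)$.*

We first deduce the theorems.

**Lemma 2.2.** *Take a $(g,D)$-configuration with $g>512t^2$, where $t\ge1$. Suppose the vertices of $X$ lie in a metric space, with*
$$|\Phi x-\Phi y|/\sqrt2\le\operatorname{dist}(x,y)\le|\Phi x-\Phi y|.\tag{2.1}$$
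*If $E$ $t$-joins the vertices of $X$, then $\mathcal H^1(E)\ge D|X|/(128t)$.*

*Proof.* For vertices $x,w$ with $\operatorname{dist}(x,w)\le4t$, property 2 gives
$$d_{\tilde G}(x,w)\le32t\operatorname{dist}(x,w)\le128t^2.\tag{2.2}$$
For a vertex $v$ and a point $p$ within distance $t$ of $X$, put
$$F_p(v)=\max\{d_{\tilde G}(v,w)-64t\operatorname{dist}(p,w):\ w\in X\cap B(p,3t)\}.$$
By (2.2), $F_x(v)=d_{\tilde G}(v,x)$ for $x\in X$.

Fix $x\in X$ and let $p\in B(x,t)$. If $w\in X\cap B(x,4t)$ and $\operatorname{dist}(p,w)>3t$, then
$$d_{\tilde G}(x,w)\le32t\big(\operatorname{dist}(p,w)+\operatorname{dist}(p,x)\big)\le64t\big(\operatorname{dist}(p,w)-\operatorname{dist}(p,x)\big).$$
Such a $w$ would contribute no more than $x$ to the maximum. The maximum may therefore be taken over the fixed set $X\cap B(x,4t)$. Hence $p\mapsto F_p(v)$ is $64t$-Lipschitz on $B(x,t)$.

Orient each edge $e=xy$ of $X$, and define the Borel set
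$$U_e=\{p\in B(x,t):|F_p(y)-F_p(x)|<1\}.$$
The function $F_p(y)-F_p(x)$ is $128t$-Lipschitz on $B(x,t)$. It equals $1$ at $x$ and $-1$ at $y$. A connected subset of $E\cap B(x,t)$ contains both points, so
$$\mathcal H^1(E\cap U_e)\ge1/(64t).$$
There are $D|X|/2$ edges, so it remains to show that the sets $U_e$ are disjoint.

Suppose $p\in U_e\cap U_{e'}$ with $e\ne e'$. The ends of both edges lie in $X\cap B(p,3t)$. By (2.2), this set lies in a ball of $\tilde G$ of radius less than $g/4$. That ball is an isometrically embedded tree.

Write $e=ab$ and $e'=a'b'$ so that the path from $a$ to $a'$ contains both edges. Let $w$ attain $F_p(b)$. Since $F_p(a)<F_p(b)+1$, the vertex $w$ is on the same side of $e$ as $a$. Therefore $F_p(a')\ge F_p(b)+1$. By symmetry, $F_p(a)\ge F_p(b')+1$. The sum of these two inequalities contradicts $p\in U_e\cap U_{e'}$. ∎

Suppose (2.1) holds in a normed space. Draw a spanning tree of $X$ with straight segments, and call the resulting set $\Gamma$. Then $\mathcal H^1(\Gamma)\le|X|$, so every $E$ that $t$-joins $\Gamma$ satisfies
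$$\mathcal H^1(E)\ge\frac D{128t}\mathcal H^1(\Gamma).\tag{2.3}$$

*Proof of Theorem 1.1.* By Dvoretzky's theorem, (2.1) can be arranged in any infinite dimensional Banach space. Use Proposition 2.1(a) with large $g$, then translate and rescale. For each $j\ge1$ this gives a connected polygonal set $\Gamma_j\ni0$ of length $2^{-j}$, such that any set which $j$-joins $\Gamma_j$ has length at least $j$.

The union $\Gamma=\bigcup_j\Gamma_j$ is a rectifiable curve. A set that $t$-joins $\Gamma$ also $j$-joins $\Gamma_j$ for every $j\ge t$, so its length is infinite. ∎

*Proof of Theorem 1.2 and of the lower bound in Corollary 1.4.* Take $g=\lfloor512t^2\rfloor+1$. By the Johnson–Lindenstrauss lemma [JL], (2.1) can be arranged in $\mathbb R^d$ if $|X|\le\max(2,e^{cd})$. Now Proposition 2.1(b) and (2.3) give Theorem 1.2.

With Proposition 2.1(a), the factor in (2.3) exceeds $t$, and the example fits in dimension $\exp(C\log^2(2t))$. This gives the lower bound for $C_d$. ∎

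### 2.2 Construction of the Graphs

Let $\nu\ge2$, let $s>5\nu+2$ be a power of 2, and put
$$q=s^{\nu+1},\qquad J=q/(4s^2).$$
An *evaluation ring of size $\ell$* is a domain $R$ over $\mathbb F_q$ with the following data:

- subspaces $\mathbb F_q\subset R_0\subset R_1\subset\cdots$ with $R_iR_j\subset R_{i+j}$;
- $\mathbb F_q$-algebra homomorphisms $\operatorname{ev}_1,\dots,\operatorname{ev}_\ell:R\to\mathbb F_q$, such that each nonzero element of $R_J$ is killed by fewer than $\ell/4$ of them.

In particular $|R_J|\le q^\ell$. The field $\mathbb F_q$ is itself an evaluation ring of size 1. In §2.3 we prove the following.

**Proposition 2.3.** *For each $Y\ge q^{\nu+1}$ there is an evaluation ring of size $\ell\in[Y/q^{\nu+1},Y]$ with $\dim R_1\ge\ell/q^\nu$.*

For $Z\subset\mathbb F_2^b$ and $1\le r<b$, let $\omega(Z)$ be the proportion of affine subspaces of codimension $r$ that meet $Z$ in an odd number of points. We use [BKSSZ, Theorem 1] in the following form.

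**Theorem A.** *There is an absolute $\epsilon_1>0$ with the following property. If $\omega(Z)<\epsilon_1$, there is a set $S$ with $|S|\le2^{r+1}\omega(Z)$ such that $1_Z+1_S$ has degree at most $b-r-1$. Consequently, every polynomial of degree at most $r$ has the same sum over $Z$ as over $S$.*

#### Parameters

Given $g$, let $r=\lceil2\log g\rceil+r_0$, where $r_0\ge4$ is an absolute integer with $2^{-r_0}<\epsilon_1$. Let $s$ be the least power of 2 with $s\ge12g^3r$. Put
$$\nu=3r-1,\qquad m=4(g-1),\qquad\Delta=rq/s^3.$$
Then $s>5\nu+2$ and $J\ge3g^3\Delta$. Fix an evaluation ring $R$, and let $\mathbb K$ be an algebraic closure of its fraction field.

For $\alpha\in\mathbb N^m$, let $|\alpha|$ be the sum of its entries. Let $\operatorname{wt}\alpha$ be the total number of ones in their binary expansions. Both quantities are subadditive. Put
$$\mathcal A=\{\alpha:\operatorname{wt}\alpha\le r,\ |\alpha|\le\Delta\}.$$
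The *moments* of a finite set $Z\subset\mathbb K^m$ are
$$\mu(Z)=\Big(\sum_{x\in Z}x^\alpha\Big)_{\alpha\in\mathcal A}.$$
Images of finite sets are counted modulo 2. Thus $\operatorname{ev}_iZ$ consists of the points having an odd number of preimages in $Z$.

We will use the following fact repeatedly.

$(*)$ *The functions on a set of $j\ge1$ points have a basis of monomials $x^\alpha$ with $|\alpha|<j$ and $\operatorname{wt}\alpha\le\log j$.*

Indeed, the $j$ standard monomials for a term order form a basis that is closed under taking divisors. Each of them therefore satisfies $\prod_i(\alpha_i+1)\le j$.

**Lemma 2.4.** *A set $Z\subset\mathbb F_q^m$ has $\mu(Z)=0$ if and only if every function $\mathbb F_q^m\to\mathbb F_2$ of degree at most $r$ over $\mathbb F_2$ sums to zero on $Z$.*

*Proof.* The map $x\mapsto x^\alpha$ has degree at most $\operatorname{wt}\alpha$ over $\mathbb F_2$. This proves one direction.

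Conversely, a function of degree at most $r$ is an $\mathbb F_q$-linear combination of products of at most $r$ factors $x_i^{2^j}$. Here $j$ is a residue modulo $a=\log q$. Any $r$ residues leave a cyclic gap of length at least $a/r$, so a common shift moves them into $[0,a-a/r]$. Each product is therefore a Frobenius power of some $x^\alpha$ with $\operatorname{wt}\alpha\le r$ and $|\alpha|\le rq^{1-1/r}=\Delta$. Frobenius commutes with summation over $Z$. ∎

**Lemma 2.5.** *Let $Z\subset(R_g)^m$ and $0\le L<g$. Suppose that for at least $\ell/2$ indices $i$ there is $S_i\subset\mathbb F_q^m$ with $|S_i|\le L$ and $\mu(S_i)=\mu(\operatorname{ev}_iZ)$. Then there is $Z'\subset\mathbb K^m$ with $|Z'|\le L$ and $\mu(Z')=\mu(Z)$.*

*Proof.* Call these indices good, and let $j=|S_{i_0}|$ be the largest of the sizes $|S_i|$. If $j=0$, each moment of $Z$ lies in $R_J$ and vanishes at all good indices. It is then zero, and we take $Z'=\emptyset$.

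Otherwise choose monomials $P_1,\dots,P_j$ for $S_{i_0}$ as in $(*)$. Define $j\times j$ matrices
$$M=\Big(\sum_{x\in Z}P_a(x)P_b(x)\Big)_{a,b},\qquad M_h=\Big(\sum_{x\in Z}x_hP_a(x)P_b(x)\Big)_{a,b}\quad(1\le h\le m).$$
All exponents here belong to $\mathcal A$, and all entries belong to $R_{2g^2}$. So $\delta=\det M$ and the entries of $N_h=\operatorname{adj}(M)M_h$ belong to $R_{2g^3}$.

For a good $i$, let $W$ be the matrix $(P_a(x))_{x\in S_i,\,a\le j}$. Then
$$\operatorname{ev}_iM=W^{\mathsf T}W,\qquad\operatorname{ev}_iM_h=W^{\mathsf T}\operatorname{diag}(x_h)W.$$
At $i_0$ the matrix $W$ is invertible, so $\delta\ne0$. Hence $\operatorname{ev}_i\delta\ne0$ for more than $\ell/4$ good indices. At each of these, $W$ has rank $j$ and at most $j$ rows, so it is invertible. It follows that
$$\operatorname{ev}_iN_h=(\operatorname{ev}_i\delta)\,W^{-1}\operatorname{diag}(x_h)W.$$
These evaluations kill the entries of the commutators $[N_h,N_{h'}]$. They also kill the elements
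$$\delta^{|\alpha|}\sum_{x\in Z}x^\alpha-\operatorname{tr}(N_1^{\alpha_1}\cdots N_m^{\alpha_m}),\qquad\alpha\in\mathcal A.$$
All these elements lie in $R_{3g^3\Delta}\subset R_J$, so they are zero.

Triangularize the commuting matrices $N_h/\delta$ simultaneously over $\mathbb K$. Their diagonals give $j$ points of $\mathbb K^m$ whose moments add up to $\mu(Z)$. Let $Z'$ consist of the points that occur an odd number of times. ∎

#### The base graph

We use a variant of the graphs in [LU]. Take the free $\mathbb K$-algebra on two letters $a,b$, modulo $a^2$, $b^2$ and all words of length $g$. Let $U$ be the group of elements with constant term 1. An element of $U$ has $2(g-1)$ further coefficients. Put $U_a=1+\mathbb Ka$ and $U_b=1+\mathbb Kb$.

Let $G$ be the bipartite graph on the left cosets of $U_a$ and of $U_b$, in which two cosets are adjacent when they meet. A cycle of length $j$ gives a relation
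$$(1+x_1a)(1+x_2b)\cdots(1+x_jb)=1,\qquad x_i\ne0.$$
If $j<g$, the word of length $j$ has coefficient $\prod x_i\ne0$. So $G$ has girth at least $g$.

Represent a coset of $U_a$ by its element $u$ with coefficient $u_a=0$. Represent a coset of $U_b$ by its element $v$ with $v_b=0$. The edges of $G$ are then the points $(u,v)\in\mathbb K^m$ satisfying
$$u_a=v_b=0,\qquad u(1+v_aa)=v(1+u_bb).\tag{2.4}$$
These equations have degree at most 2.

Let $G_0$ be the finite subgraph induced by the representatives whose coefficients at words of length $j$ lie in $R_j$, for every $j$. The neighbors of $u$ in $G_0$ are $u(1+xa)(1+u_bb)$ with $x\in R_1$, and similarly for $v$. Thus $G_0$ is regular of degree $D=|R_1|$.

#### The cover

Let $\tilde G$ have vertex set $V(G)\times\mathbb K^{\mathcal A}$. For each edge $e=(u,v)$ of $G$ and each $\xi$, join $(u,\xi)$ to $(v,\xi+\mu(\{e\}))$. This graph covers $G$, so its girth is at least $g$.

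Fix a vertex $v_0$ of $G_0$. Let $X$ be the component of $(v_0,0)$ in the part of $\tilde G$ lying over $G_0$. It is $D$-regular. All coordinates of its vertices lie in $R_J$, so
$$|X|\le2q^{\ell(2g+|\mathcal A|)}.\tag{2.5}$$

Each vertex of $X$ has the form $(v,\mu(Z))$, where $Z$ is a set of edges of $G_0$. Give $\Phi(v,\mu(Z))$ one coordinate for each pair $(i,F)$, where $i\le\ell$ and $F\subset\mathbb F_q^m$ is an affine $\mathbb F_2$-subspace of codimension $r$. This coordinate is $0$ or $1$, according to the parity of $|F\cap\operatorname{ev}_iZ|$. By Lemma 2.4 it depends only on $\mu(Z)$. Normalize the Euclidean norm so that its square is $2^r$ times the average of the squared coordinates.

*Proof of Proposition 2.1.* Let $x,y\in X$ lie over vertices $u,v$ of $G_0$. Project a walk from $x$ to $y$ to $G_0$, and let $Z$ be the set of edges used an odd number of times. Then
$$\sigma:=|\Phi x-\Phi y|^2=\frac{2^r}\ell\sum_i\omega(\operatorname{ev}_iZ).$$
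A singleton has $\omega=2^{-r}$, which proves property 1.

Suppose $4\sigma<g$. At least half of the indices satisfy $\omega(\operatorname{ev}_iZ)\le2\sigma2^{-r}<\epsilon_1$. Theorem A and Lemmas 2.4 and 2.5 give a set $Z'\subset\mathbb K^m$ with $|Z'|\le4\sigma$ and $\mu(Z')=\mu(Z)$.

We claim that $Z'$ consists of edges of $G$. Let $f=0$ be one of the equations (2.4), and let $P$ run over a basis $(*)$ for $Z'$. The exponents of $fP$ lie in $\mathcal A$, so
$$\sum_{Z'}fP=\sum_ZfP=0.$$
Hence $f$ vanishes on $Z'$, as claimed.

Next, $Z$ and $Z'$ have the same vertices of odd degree. Indeed, on either side of $G$, at most $|Z'|+2\le g+1$ vertices have degrees of different parity in $Z$ and $Z'$. By equality of moments, every monomial of a basis $(*)$ for this set of vertices sums to zero over it. So the set is empty.

Since $|Z'|<g$, the edge set $Z'$ is a forest. It is therefore a path from $u$ to $v$, which is empty if $u=v$. Since $\mu(Z')=\mu(Z)$, its lift from $x$ ends at $y$. This proves property 2.

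It remains to count. We have $\log q=O(\log^2g)$ and $|\mathcal A|\le(1+m\log q)^r$. So (2.5) gives $\log|X|\le B\ell$, with $B=\exp(O(\log^2g))$.

For (a), take $R=\mathbb F_q$, so that $D=q\ge g^2$.

For (b), put $Y=(\log n)/B$ and $\kappa_0=1/(Bq^{2\nu+1})$. Then $\kappa_0\ge\exp(-C\log^3g)$. If $Y\ge q^{\nu+1}$, Proposition 2.3 gives $|X|\le n$ and $D\ge n^{\kappa_0}$. Otherwise $n^{\kappa_0}\le2$, and a single edge will do. ∎

### 2.3 Rings with Many Functions of Small Degree

We now prove Proposition 2.3. Let $k$ be an algebraic closure of $\mathbb F_q$, and let $P=k[y_1,\dots,y_\nu]$. Consider the $\mathbb F_s$-linear polynomials
$$\varphi(T)=T^q+\sum_{i=1}^\nu y_iT^{s^i},\qquad\psi(T)=\varphi(T)+T.$$
Fix $n\ge1$, and let $\Omega=\Omega_n$ be the set of roots of the $n$-th iterate of $\psi$. This iterate is monic with derivative 1. By Hensel's lemma, its $q^n$ roots lie in $k[[y]]$ and have distinct constant terms. Since $\psi$ is nilpotent on $\Omega$, the map $\varphi$ permutes $\Omega$.

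Put $B=P[\Omega]$. Its fraction field $L$ is Galois over $k(y)$. Denote the Galois group by $\mathcal G$.

Give $y_i$ degree $s^i$. Extend the valuation $-\deg$ to an algebraic closure $\bar L$ of $L$. If $\deg x>1$, then $\deg\psi(x)=q\deg x$. Hence every $x\in\Omega$ has $\deg x\le1$. Put $w=5\nu+2$ and
$$V=\{f\in B:\deg\gamma f\le w\text{ for all }\gamma\in\mathcal G\}.$$

#### The Cartier operator

Let $Q$ be a power of 2. Each $f\in L$ has a unique expression
$$f=\sum_{0\le a_i<Q}f_a^Qy^a.$$
Define $\mathcal Cf=f_{(Q-1,\dots,Q-1)}$. This operator is additive, commutes with $\mathcal G$, and satisfies $\mathcal C(h^Qf)=h\,\mathcal Cf$.

Every root has the form $\varphi(x)$ with $x\in\Omega$. So $B$ is generated over $P$ by squares, and hence by $Q$-th powers. It follows that $\mathcal CB\subset B$.

Say that $f\in B$ has *weight at most $W$* if it is a polynomial in the $y_i$ and the roots of weighted degree at most $W$. Here $y_i$ has weight $s^i$ and each root has weight 1.

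**Lemma 2.6.** *If $f$ has weight at most $W$, then $\deg\mathcal Cf\le W/Q+4\nu$.*

*Proof.* Put $y_{\nu+1}=1$. For $1\le j\le\nu$, define
$$\theta_j(T)=\sum_{i=j+1}^{\nu+1}y_i^{1/s^j}T^{s^{i-j}}.$$
For $x\in\Omega$ we have $\theta_j(x)^{s^j}=\varphi(x)+\sum_{i\le j}y_ix^{s^i}$. Therefore $\deg\theta_j(x)\le2$.

Introduce variables $\tau_1,\dots,\tau_\nu$, and define linear forms $\delta_i(\tau)$ by
$$\sum_j\tau_j\theta_j(T)=\sum_i\delta_iT^{s^i}.$$
The change of variables from $(\tau_1,\dots,\tau_\nu)$ to $(\delta_\nu,\dots,\delta_1)$ is unitriangular. The coefficients of $\delta_i$ have degree at most $s^i$.

By separability, the substitution $y_i\mapsto y_i+\delta_i$ extends to a homomorphism $\mathcal T:L\to\bar L[[\tau]]$ such that $\mathcal Tf$ has constant term $f$. Modulo the ideal $(\delta_1^Q,\dots,\delta_\nu^Q)=(\tau_1^Q,\dots,\tau_\nu^Q)$, we have
$$\mathcal Tf\equiv\sum_af_a^Q(y+\delta)^a,\qquad(\delta_1\cdots\delta_\nu)^{Q-1}\equiv(\tau_1\cdots\tau_\nu)^{Q-1}.$$
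So the coefficient of $(\tau_1\cdots\tau_\nu)^{Q-1}$ in $\mathcal Tf$ is $(\mathcal Cf)^Q$.

Say that a series $\sum h_a\tau^a$ has *size at most $u$* if $\deg h_a\le u+4|a|$ for all $a$. These bounds add under multiplication. For $x\in\Omega$ write $\mathcal Tx=x+\xi_x$. Then
$$\xi_{\varphi(x)}=\sum_j\tau_j\theta_j(x)+\xi_x^q+\sum_{i=1}^\nu(y_i+\delta_i)\xi_x^{s^i}.$$
The first sum has size at most $-2$. If $\xi_x$ has size at most $-2$, so do the other terms. Moreover, the terms of a given order in $\tau$ on the right involve only terms of lower order in $\xi_x$. Since $\varphi$ permutes $\Omega$, induction on the order shows that every $\xi_x$ has size at most $-2$.

Thus $\mathcal Tf$ has size at most $W$. This gives $Q\deg\mathcal Cf\le W+4\nu(Q-1)$. ∎

**Lemma 2.7.** *We have $\dim_kV\ge|\mathcal G|/q^\nu$. If $f\in V$ and $(\gamma f)(0)=0$ for all $\gamma\in\mathcal G$, then $f=0$.*

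*Proof.* Choose $x_1,\dots,x_\nu\in\Omega_1$ linearly independent over $\mathbb F_s$. Differentiating $x_j=\varphi(x_j)$ gives $\partial x_j/\partial y_i=x_j^{s^i}$. This is a Moore matrix, so it is invertible. Hence the $x_j$ form a separating transcendence basis, and the monomials $x^b$ with $0\le b_j<Q$ span $L$ over $L^Q$. It follows that the semilinear map
$$f\mapsto\big(\mathcal C(fx^b)\big)_b\tag{2.6}$$
is injective: an $f$ in its kernel satisfies $\mathcal C(fL)=0$.

Fix a basis of $L$ over $k(y)$ consisting of elements of $B$. Let $W_0$ bound their weights, and take $Q\ge W_0$. Consider the combinations of this basis whose coefficients are polynomials of degree at most $Q$. They form a space of dimension at least
$$|\mathcal G|\,\frac{Q^\nu}{\nu!\prod_is^i}\ge|\mathcal G|\,\frac{Q^\nu}{q^\nu}.$$
For $f$ in this space, all conjugates of $fx^b$ have weight at most $(\nu+2)Q$. By Lemma 2.6, the map (2.6) sends the space into a sum of $Q^\nu$ copies of $V$. This proves the dimension bound.

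For the second assertion, let $c_j\in P$ be the $j$-th elementary symmetric function of the elements $\gamma f$. It has degree at most $wj<sj$, and it vanishes to order at least $j$ at the origin. Each variable has degree at least $s$, so $c_j=0$ for all $j\ge1$. Hence $f=0$. ∎

#### Restriction to a line

*Proof of Proposition 2.3.* Let $\lambda:k[[y]]\to k[[z]]$ send $y_\nu$ to $z$ and the other variables to zero. Put $B'=\lambda B$. Its fraction field is the splitting field over $k(z)$ of the $n$-th iterate of $T^q+zT^{s^\nu}+T$. Let $\mathcal G'$ be the Galois group, and let $\ell=\ell_n$ be its order.

Extend the usual degree in $z$ to an algebraic closure of $k(z)$. Let $V_j$ consist of the elements of $B'$ all of whose conjugates have degree at most $jw/s^\nu$. Applying $\lambda$ to characteristic polynomials shows that $\lambda V\subset V_1$.

*Dimension.* For each $\gamma'\in\mathcal G'$ there is $\gamma\in\mathcal G$ with $\gamma'\lambda=\lambda\gamma$. To see this, apply $\gamma'\lambda$ and $\lambda$ to the polynomial
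$$\prod_{\gamma\in\mathcal G}\Big(T-\sum_{x\in\Omega}T_x\,\gamma x\Big),$$
whose coefficients lie in $P$, and compare linear factors.

The elements $\gamma$ arising in this way form a subgroup of order at least $\ell$. Let $\gamma_1,\dots,\gamma_h$ represent its right cosets, so that $h\le|\mathcal G|/\ell$. By Lemma 2.7, the map $f\mapsto(\lambda\gamma_if)_i$ is injective on $V$. Therefore $\dim_kV_1\ge\ell/q^\nu$.

*Rationality.* Let $\operatorname{Fr}$ raise each coefficient of a power series to the power $q$. For a root $x\in\lambda\Omega$, both $\operatorname{Fr}x$ and $x^q+zx^{s^\nu}$ are roots with constant term $x(0)^q$. Hence they are equal. This shows that $\operatorname{Fr}$ preserves $B'$, has finite orbits on it, and commutes with $\mathcal G'$.

Membership in $V_j$ is determined by the degrees of the coefficients of the characteristic polynomial, so $\operatorname{Fr}$ preserves $V_j$. By Galois descent, $V_j$ is spanned by its fixed vectors. Define
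$$R=B'\cap\mathbb F_q[[z]],\qquad R_j=R\cap V_j,\qquad\operatorname{ev}_\gamma f=(\gamma f)(0)\quad(\gamma\in\mathcal G').$$
The evaluations take values in $\mathbb F_q$, and $\dim_{\mathbb F_q}R_1\ge\ell/q^\nu$.

If $0\ne f\in R_J$, its norm $\prod_\gamma\gamma f$ is a nonzero polynomial in $z$ of degree at most $\ell Jw/s^\nu<\ell/4$. Each vanishing evaluation contributes a factor $z$ to the norm. So $R$ is an evaluation ring of size $\ell_n$.

*Sizes.* The quotient $\Omega_{n+1}/\Omega_n$ has dimension $\nu+1$ over $\mathbb F_s$. Each new root has degree at most $q$ over the previous field. Thus $\ell_{n+1}\le q^{\nu+1}\ell_n$, where $\ell_0=1$.

Also $\ell_n\to\infty$. Indeed, write $u=s^\nu$. The Newton polygon of $T^q+zT^u+T$ gives a root $x_1$ with $\deg x_1=1/(q-u)$. Inductively, the Newton polygon of $T^q+zT^u+T-x_j$ gives a root $x_{j+1}$ with
$$\deg x_{j+1}=(\deg x_j-1)/u.$$
These values decrease strictly to $-1/(u-1)$. They cannot all belong to the discrete value group of one finite extension.

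To finish, take the last $n$ with $\ell_n\le Y$. ∎

## 3. Proof of Theorem 1.3

By [Sc, §3.1], we may assume that $\Gamma$ is compact and is the image of a 1-Lipschitz map $\gamma:[0,32L]\to\mathbb R^d$, where $L=\mathcal H^1(\Gamma)$. We first join the points of $\Gamma$ to one another. Then we deal with the added points.

### 3.1 Greedy Shortcuts

**Proposition 3.1.** *For $0<\eta\le1$ there is $t\lesssim d\eta^{-1}\log(2d/\eta)$ with the following property. For every $\tau>0$ there are finitely many segments with ends in $\Gamma$ and total length at most $\eta L$, such that any $x,y\in\Gamma$ are joined by a path of length at most $t|x-y|+\tau$. This path is made of arcs in $\Gamma$ and whole segments.*

Below, $Y$ is a finite connected metric graph containing a finite set $K$. A *$\delta$-dense tree* for $Y$ is a finite metric tree with a 1-Lipschitz map to $Y$, whose image comes within $\delta$ of each point of $K$.

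**Lemma 3.2.** *Let $Y'$ be obtained by adding edges to $Y$. Suppose $x_1,\dots,x_m\in K$ are pairwise at least $1000\delta$ apart in $Y$. Suppose each $x_i$ is joined by an edge of $Y'$ of length at most $\delta$ to some $y_i\in K$ with $d_Y(x_i,y_i)\ge1000\delta$. If $Y$ has a $\delta$-dense tree of length $a$, then $Y'$ has a $128\delta$-dense tree of length at most $a-\delta m/8$.*

*Proof.* Assume $m\ge1$, and root the given tree. Let $S$ be the subtree of points having a descendant at distance $\delta$. It is $2\delta$-dense. If $S$ has $b$ leaves other than the root, its length is at most $a-b\delta$. So we may assume $b<m/8$. Then $S$ has fewer than $m/4$ points of degree other than 2.

Choose $x_i',y_i'\in S$ whose images are within $2\delta$ of $x_i,y_i$. The $x_i'$ are at least $996\delta$ apart. Hence, for $m'\ge3m/4$ indices, the $128\delta$-neighborhood of $x_i'$ in $S$ consists of two unbranched arcs of length $128\delta$. Keep only these indices.

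In each of these $2m'$ arcs, choose a longest open subarc containing no $y_j'$, and call it a gap. All but at most $m'/8$ of the gaps have length at least $16\delta$.

Deleting the gaps leaves $2m'+1$ components. The $x_i'$ lie in distinct components, each of diameter at most $256\delta$. So $y_i'$ is never in the component of $x_i'$.

Link $x_i'$ to $y_i'$ by a new edge of length $5\delta$, mapped to a path in $Y'$. In the graph whose vertices are the components, these links contain a forest with at least $m'/2$ edges. Complete this forest to a spanning tree by restoring gaps. At least $m'/2$ gaps are not restored.

The resulting tree is $66\delta$-dense. It is shorter than $S$ by at least
$$16\delta\cdot\tfrac38m'-5\delta m'=\delta m'.\qquad∎$$

*Proof of Proposition 3.1.* Take a fine finite net in $[0,32L]$. Let $K$ contain one preimage of each value that $\gamma$ takes on this net. Regard the interval as a metric graph.

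Examine the pairs $x,y\in K$ in order of increasing $|\gamma x-\gamma y|$. If their current graph distance exceeds $t|\gamma x-\gamma y|$, add an edge of length $|\gamma x-\gamma y|$ between them. The corresponding segments give the required paths if the net is fine enough. We must bound their total length.

Put $t=C_1k/\eta$, where $C_1$ is a large absolute constant. Choose the even integer $k\lesssim d\log(2d/\eta)$ so that
$$2^{k/2}>(4kt)^d.\tag{3.1}$$
Fix $r=2^j$, and put $\delta_j=tr/(5000k)\ge r$. Let $n_j$ be the number of added edges with length in $(r/2,r]$. Let $Y$ be the graph just before these edges are added.

Among their ends, choose a maximal set of *centers* that are pairwise at least $1000\delta_j$ apart in $Y$. Let $m_j$ be the number of centers. Moving each end to a nearest center gives a multigraph with $m_j$ vertices and $n_j$ edges.

This multigraph has no cycle of length at most $k$. Otherwise, the ends of the last edge added to such a cycle would already have been at distance at most $2001k\delta_j<tr/2$.

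All pairs at Euclidean distance at most $r/2$ have been examined in $Y$. So the images of the centers are at least $1000\delta_j/t=r/(5k)$ apart. A ball of radius $k/2$ in the multigraph maps into a Euclidean ball of radius $tr/4$. By comparison of volumes, it has at most $(4kt)^d$ vertices.

If $n_j>2m_j$, the multigraph has a subgraph of minimum degree at least 3. By the girth bound, some ball of radius $k/2$ then has at least $2^{k/2}$ vertices. This contradicts (3.1). Hence $n_j\le2m_j$.

The centers satisfy the hypotheses of Lemma 3.2 with $\delta=\delta_j$. Apply that lemma along each residue class of $j$ modulo 7, starting with the interval itself as the tree. Since lengths are nonnegative, we get $\sum_j\delta_jm_j\lesssim L$. The total added length is therefore at most
$$\sum_j2^jn_j\lesssim\frac kt\sum_j\delta_jm_j\lesssim\frac{\eta L}{C_1}.\qquad∎$$

### 3.2 Joining the New Points

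Write $\rho(z)=\operatorname{dist}(z,\Gamma)$. For $z\notin\Gamma$, let $h(z)$ be the largest power of 2 not exceeding $\rho(z)/(10\sqrt d)$. Fix a nearest point $z^*$ to $z$ in $h(z)\mathbb Z^d$.

Suppose the segment $[z,b]$ meets $\Gamma$ only at $b$. Put $z_0=z$, and obtain $z_{i+1}$ by moving a distance $\rho(z_i)/10$ from $z_i$ towards $b$. These *sample points* converge to $b$, and
$$\sum_i\rho(z_i)=10|z-b|.$$
Join $z_i^*$ to $z_{i+1}^*$ by changing one coordinate at a time. This staircase has length at most $\sqrt d\,\rho(z_i)$, and it stays within $0.26\rho(z_i)$ of $z_i$. It consists of edges of a dyadic grid whose mesh is at least $\rho(p)/(30\sqrt d)$ at each of its points $p$.

Together the staircases form a path from $z^*$ to $b$ of length at most $10\sqrt d\,|z-b|$. Call this path a *chain*.

Take the segments of Proposition 3.1 with $\eta=\varepsilon/(110\sqrt d)$. For each component of a segment minus $\Gamma$, form the two chains from its midpoint to its ends. From each sample point of these chains, form one more chain, to a nearest point of $\Gamma$. Let $E_\tau$ be the union of $\Gamma$ and all these chains.

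The sum of $\rho$ over all sample points is at most $110\eta L$. Hence $E_\tau$ is compact and connected, and
$$\mathcal H^1(E_\tau)\le(1+\varepsilon)L.$$
It has two further properties.

(a) Any $x,y\in\Gamma$ are joined in $E_\tau$ by a path of length at most $10\sqrt d\,(t|x-y|+\tau)$. To obtain it, replace each component of a segment minus $\Gamma$ by its two chains.

(b) Any $p\in E_\tau$ is joined to a point of $\Gamma\cap B(p,2\rho(p))$ by a path of length $\lesssim\sqrt d\,\rho(p)$. To obt it, follow the staircase through $p$ back to $z_i^*$, and then follow the chain from there to a nearest point of $\Gamma$.

Now let $p,p'\in E_\tau$, and put $\rho_0=\max(\rho(p),\rho(p'))$.

**Case 1:** $|p-p'|\ge\rho_0/(100\sqrt d)$. By (a) and (b), the two points are joined by a path of length at most $Cdt|p-p'|+10\sqrt d\,\tau$.

**Case 2:** $|p-p'|<\rho_0/(100\sqrt d)$. Both points lie on staircases. Passing to the finer of their two grids, they lie on edges of one grid of mesh greater than $|p-p'|$, and these edges are contained in $E_\tau$. The two edges must meet, and they are collinear or perpendicular. They contain a path from $p$ to $p'$ of length at most $\sqrt2\,|p-p'|$.

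Let $\tau\to0$. By Blaschke's theorem, a subsequence of the sets $E_\tau$ converges to a compact connected set $E\supset\Gamma$. Gołąb's theorem gives $\mathcal H^1(E)\le(1+\varepsilon)L$. By the Arzelà–Ascoli theorem, $E$ is $Cdt$-quasiconvex. Finally,
$$dt\lesssim d^{5/2}\varepsilon^{-1}\log(2d/\varepsilon).$$
This proves Theorem 1.3. Taking $\varepsilon=1$ gives the upper bound in Corollary 1.4. ∎
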